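# Child Components in Exponential Parameter Space: A Short Proof of the Bifurcation Structure Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Rempe and Schleicher that describes the child components of a hyperbolic component in the family $z\mapsto\exp(z)+\kappa$. The addresses of the children are computed in a single dynamical plane, by counting how often a logarithmic spiral crosses a segment. Compactness of univalent maps then identifies the component that actually bifurcates. No perturbation theory of dynamic rays or orbit portraits is needed.

## 1. Introduction

In the Mandelbrot set, a child component is attached to each hyperbolic component at every nonzero rational internal angle. The order of these children and of their wakes is a basic part of the theory begun by Douady and Hubbard [DH].

This article concerns the corresponding picture for the exponential maps
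$$E_\kappa(z)=\exp(z)+\kappa .$$
Their hyperbolic components were studied in [BR, EL] and classified by Schleicher [S] in terms of *intermediate external addresses*. A component $W$ of period $n$ is foliated by internal rays, one for each height $h\in\mathbb R$. To each $h=p/q\notin\mathbb Z$, Rempe and Schleicher associate an address $\operatorname{addr}(W,h)$ of length $qn$. Their Bifurcation Structure Theorem [RS1, Theorem 6.8], stated in full as Theorem 5.3 below, says roughly the following.

- These addresses are ordered by height, and their wakes fill the wake of $W$.
- If the ray at height $h$ lands in $\mathbb C$, then the component at address $\operatorname{addr}(W,h)$ is attached there.
- No other assignment of addresses has these properties.

In fact every internal ray lands in $\mathbb C$. But the proof of this in [RS2] rests on the theorem just described, so we do not use it.

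The original proof, which is the only one we know, goes through periodic dynamic rays. It needs the landing theory of [SZ2], orbit portraits of parabolic maps and their behavior under perturbation, and the identification of a distinguished boundary orbit on both sides of a bifurcation. It also follows a label from each sector of $W$ to the next. We replace all of this by three steps.

1. Each address $\operatorname{addr}(W,h)$ is carried by an invariant curve through the singular value, and this curve exists for *every* $\kappa\in W$. In linearizing coordinates it is a logarithmic spiral.
2. At a parabolic parameter, the curves coming from the parent and from the child have the same limit, by Koebe's theorem. Hence they have the same address.
3. At one parameter with positive multiplier, a count of crossings shows that $\operatorname{addr}(W,h)$, for $h>0$, arises from the sequence $\lceil (j+1)h\rceil-\lceil jh\rceil$ by substituting a block of length $n$ for each entry. The endpoints of its wake have similar formulas. The assertions about order and limits then become properties of the floor function.

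Several ingredients have been used before. The spirals are those of Petersen's stars in attracting basins [Pe]. Convergence of Kœnigs coordinates to Fatou coordinates is the subject of Ueda's simultaneous linearization; see [K]. We prove the simple form that we need. The integer sequences are the mechanical words of Morse and Hedlund [MH], whose role for the main cardioid is explained in [BS]. The substitution is Douady's tuning [D], and arguments with linked pairs go back to Thurston [T].

From [RS1] we take the definitions, the argument for the density of landing heights, and the plan of the uniqueness proof. The itinerary that we compute is that of [RS1, Lemma 6.3]. A tuning formula appears in Appendix A of that article, where it plays no part in the proof of the theorem.

**Structure of this article.** Section 2 collects the definitions and the results from [BR, EL, S] on which the statement of the theorem rests. Beyond these we use only classical function theory and local dynamics. Section 3 constructs the substitution. Section 4 carries out steps 1 and 2. Section 5 contains step 3 and the proof of the theorem.

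**Some remarks on notation.** We write $E$ for $E_\kappa$ when the parameter is understood, and $\mathbb H$ for the left half plane. Fractions $p/q$ are in lowest terms, with $q\ge1$. The bracket $[P]$ equals $1$ if the statement $P$ holds and $0$ otherwise. Proofs end with ■, and quoted results with □.

## 2. Addresses and Hyperbolic Components

### External addresses

An *infinite address* is a sequence $s=s_1s_2\dots$ of integers. An *intermediate address of length $n$* is a string $s_1\dots s_{n-1}\infty$ with $s_1,\dots,s_{n-2}\in\mathbb Z$ and $s_{n-1}\in\mathbb Z+\frac12$. The only one of length $1$ is $\infty$.

In the lexicographic order, the set $\mathcal S$ of all addresses other than $\infty$ is isomorphic to $\mathbb R$, so $\overline{\mathcal S}=\mathcal S\cup\{\infty\}$ is a circle. In inequalities, $\infty$ counts as the largest address. We write $\sigma$ for the shift, and $\overline w$ for the periodic repetition of a word $w$.

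A curve $\gamma$ has the infinite address $s$ if, along $\gamma$,
$$\operatorname{Re}E^{j-1}\to+\infty\quad\text{and}\quad\operatorname{Im}E^{j-1}\to2\pi s_j$$
for all $j\ge1$. The *dynamic rays* of [SZ1] are such curves; they consist of escaping points and lie in the Julia set. A curve has the intermediate address $s$ of length $n$ if these limits hold for $j<n$, while $E^{n-1}\circ\gamma$ tends to $-\infty$ with bounded imaginary part. Of two disjoint curves with different addresses in $\mathcal S$, the one with the larger address tends to $+\infty$ above the other.

An intermediate address can be read off from a single point far out on the curve.

**2.1. Observation (Addresses of Points).** *Let $N\ge1$, and let $\kappa$ range over a bounded set. There is $\varepsilon>0$ such that every $z$ with $|E_\kappa^N(z)-\kappa|<\varepsilon$ determines an intermediate address $s$ of length $N$ by*
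$$|\operatorname{Im}E_\kappa^{j-1}(z)-2\pi s_j|<\pi/2\qquad(0<j<N).$$
*This address is a locally constant function of $(\kappa,z)$.*

*Proof.* Put $z_j=E^j(z)$, so that $\operatorname{Re}z_{N-1}<\log\varepsilon$. If $|\operatorname{Re}z_j|$ is large, then $\exp(z_{j-1})=z_j-\kappa$ has large modulus, and its real part has the sign of $\operatorname{Re}z_j$. Hence $\operatorname{Re}z_{j-1}$ is large and positive. Also, $\operatorname{Im}z_{j-1}$ is within $\pi/2$ of an odd or even multiple of $\pi$, according as this sign is negative or positive. Now use downward induction. The last claim holds because the inequalities are strict. ■

### Hyperbolic components

A *hyperbolic component* is a component $W$ of the set of parameters having an attracting cycle. We denote the period of this cycle by $n$ and its multiplier by $\mu$.

**2.2. Proposition (Basic Facts [BR, EL, S]).** *An exponential map has at most one nonrepelling cycle. If this cycle is attracting or parabolic, it has exactly one cycle of immediate basins, and one of these contains $\kappa$.*

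*For $\kappa\in W$, label the immediate basins $U_1\ni\kappa,\ U_2,\dots,U_n=U_0$. Then $U_0=E^{-1}(U_1)$, and $E^{n-1}:U_1\to U_0$ is a conformal isomorphism. The curves in $U_1$ that it sends to curves to $-\infty$ have a common address $\operatorname{addr}(W)$, which depends only on $W$.*

*Each intermediate address $s$ belongs to exactly one component $\operatorname{Hyp}(s)$. The map $\mu:W\to\mathbb D\setminus\{0\}$ is a universal covering.* □

Let $\kappa\in W$ and $f=E^n$, and let $a\in U_1$ be the attracting periodic point. Let $K:U_1\to\mathbb C$ be the Kœnigs map, so that $K\circ f=\mu K$. Like $f$, it has no critical points.

The map $f:U_1\to U_1\setminus\{\kappa\}$ is a covering. So the branch of $K^{-1}$ taking $0$ to $a$ extends from the disk of radius $R$ to that of radius $R/|\mu|$ exactly when it omits $\kappa$ on the former. It cannot extend to all of $\mathbb C$. We may therefore normalize $K$ so that this branch is a univalent map
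$$\varphi:\{|z|<1/|\mu|\}\to U_1,\qquad\varphi(0)=a,\quad\varphi(1)=\kappa,\quad f(\varphi(z))=\varphi(\mu z).$$
It depends continuously on $\kappa$. An *attracting ray* is a maximal curve starting at $a$ that $K$ maps injectively into a radial line.

**2.3. Theorem and Definition (Dynamic Root [S, Sections 5–7]).** *Let $W=\operatorname{Hyp}(s)$ have period $n\ge2$. There are two addresses $s^-<s<s^+$ of period $n$, the* characteristic addresses, *with the following property. For $\kappa\in W$, their dynamic rays land at a common point of $\partial U_1$, the* dynamic root, *and separate $\kappa$ from all other rays landing on the orbit of this point.*

*There is a unique conformal isomorphism $\Psi_W:\mathbb H\to W$ with $\mu\circ\Psi_W=\exp$ such that, for $\kappa\in\Psi_W((-\infty,0))$, the attracting rays not containing $\kappa$ land at the dynamic root. It is called the* preferred parametrization. □

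The interval $\mathcal W(s)=(s^-,s^+)$ is the *wake* of $s$, or of $W$. By the separation property, the orbits of $s^-$ and $s^+$ avoid it. For the component of period one, we set $\Psi_W(z)=z-e^z$ and $\mathcal W(\infty)=\overline{\mathcal S}$.

The *internal ray at height $h$* is the curve $\eta\mapsto\Psi_W(\eta+2\pi ih)$, $\eta<0$. We write $\Psi_W(2\pi ih)=\kappa_0$ if it lands at $\kappa_0$ as $\eta\nearrow0$.

**2.4. Definition (Combinatorial Bifurcation [RS1]).** *Let $h\in\mathbb Q\setminus\mathbb Z$, and let $\kappa$ lie on the internal ray of $W$ at height $h$. Then $\operatorname{addr}(W,h)$ is the address of the attracting ray through $\kappa$.*

Lemma 4.2 will confirm that this is well defined.

*Remark.* Complex conjugation takes $\operatorname{Hyp}(s)$ to $\operatorname{Hyp}(-s)$, respects the preferred parametrizations, and changes the sign of all heights and addresses. We refer to this as *symmetry*. It allows us to work with positive heights and the lower half of each wake.

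## 3. Itineraries and Wakes

### Itineraries

Fix a component $W=\operatorname{Hyp}(s)$ of period $n$. Divide $\mathcal S$ into the intervals
$$I_m=\bigl(ms,(m+1)s\bigr]\quad(n\ge2),\qquad I_m=\bigl((m-\tfrac12)\infty,(m+\tfrac12)\infty\bigr]\quad(n=1),$$
where $m\in\mathbb Z$ and juxtaposition means concatenation. The shift maps $I_m$ bijectively onto $\overline{\mathcal S}$, preserving the cyclic order. Its inverse $L_m$ is continuous except at $s$.

The *itinerary* of $x$ with respect to $s$ lists the indices of the intervals containing $x,\sigma x,\dots$, and stops if the orbit reaches $\infty$. An intermediate address is determined by its itinerary, since it is recovered by applying the corresponding maps $L_m$ to $\infty$. For $n\ge2$, the $j$-th itinerary entry of $x$ is
$$\lfloor x_j\rfloor-[\sigma^jx\le s].\tag{1}$$

Let $u_1\dots u_{n-1}$ be the itinerary of $s$ itself, and put
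$$G=L_{u_1}\circ\dots\circ L_{u_{n-1}}.$$
This map is injective, preserves the cyclic order, and is continuous at $\infty$, with $G(\infty)=s$.

The partition can be seen in the dynamical plane of $\kappa=\Psi_W(-1)$. Here $\mu=1/e$, and
$$\alpha=\varphi\bigl([1,e)\bigr)$$
is an arc in $U_1$ from $\kappa$ to infinity. It has address $s$, because $f(\alpha)$ ends at $\kappa$. Its preimages under $E$ are curves in $U_0$ from $-\infty$ to $+\infty$, whose addresses are the endpoints of the $I_m$. They cut the plane into *strips* $S_m$, and a curve that ends in $S_m$ has its address in the closure of $I_m$. In particular, $U_j\subset S_{u_j}$ for $0<j<n$.

**3.1. Lemma (Recognizing Characteristic Addresses).** *Let $n\ge2$. The characteristic addresses are the only pair of fixed points $x<s<y$ of $\sigma^n$ such that*

1. *$\sigma^js\notin[x,y]$ for $0<j<n$, and*
2. *$x$ and $y$ have the same itinerary, of the form $\overline{u_1\dots u_{n-1}u}$.*

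*Moreover, for each $m\in\mathbb Z$ there is a word $B_m$ of $n$ integers, ending in $m$, such that $G(mt)=B_mt$ for all $t\in[s^-,s^+]$. We have $s^-=\overline{B_{u+1}}$ and $s^+=\overline{B_u}$.*

*Proof.* Let $\omega$ be the dynamic root. The two characteristic rays together with $\omega$ form a connected subset of the Julia set, so each of its forward images lies in a single strip. For $0<j<n$, the $(j-1)$-th image touches $U_j$. Hence $s^\pm$ satisfy condition 2.

Suppose that condition 1 fails for some $j$. Then $U_{j+1}$ lies with $U_1$ in the region between the two rays. No ray landing at $E^j(\omega)\in\partial U_{j+1}$ enters this region, so $E^j(\omega)=\omega$. Thus $E^j$ permutes the local sectors between the rays at $\omega$, and it fixes the sector containing $U_1$. It therefore fixes both characteristic rays, contradicting their period $n$.

Now let $x,y$ be any pair as in the statement. By condition 2,
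$$x=G((u+1)x),\qquad y=G(uy).$$
On an interval of $\mathcal S$ that does not contain $s$, each $L_m$ acts by prepending a fixed integer. If $w$ is a word of length $j$ with $0<j<n$, then the interval $w[x,y]$ does not contain $s$, by condition 1. By induction, $G(mt)=B_mt$ on $[x,y]$ for some word $B_m$. Taking $t=s$ shows that $B_m$ does not depend on the pair. It follows that $x=\overline{B_{u+1}}$ and $y=\overline{B_u}$.

Finally, $G$ preserves the cyclic order and sends $uy,\ (u+1)x,\ \infty$ to $y,\ x,\ s$. So $G(ms)<s$ exactly when $m>u$. Hence $u$ does not depend on the pair either. ■

### The substitution

Let $u$ be as in the lemma. If $n=1$, put $u=0$ and $s^-=\overline0$ instead. On the interval $J=[s^-,s]$, consider the maps
$$A_k=G\circ L_{u+k}\qquad(k=0,1,2,\dots).$$
For $n\ge2$, the map $A_k$ prepends the word $B_{u+1+k}$. For $n=1$ it prepends $k$, and $A_k(\infty)=(k+\frac12)\infty$.

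The intervals $L_{u+k}(J)$ start at $\sigma^{n-1}s^-$ and run in increasing order to $\infty$. Applying $G$, we see that the $A_k$ are increasing maps of $J$ into $[s^-,s)$, and that
$$A_0(J)<A_1(J)<\cdots,\qquad A_k(J)\to s.\tag{2}$$

A *code* is an infinite sequence of nonnegative integers, or a finite one followed by $\infty$. We order codes lexicographically and define
$$\tau(c_1\dots c_l\infty)=A_{c_1}\circ\dots\circ A_{c_l}(s).$$
For an infinite code, $\tau(c)$ is the limit of these addresses, that is, the concatenation of the corresponding words.

By (2), $\tau$ is a strictly increasing map into $J$. It satisfies $\tau(\overline0)=s^-$ and $\sigma^n\circ\tau=\tau\circ\sigma$, and it respects entrywise convergence of infinite codes. The itinerary of $\tau(c)$ is obtained from $c$ by the replacements
$$c_j\mapsto u_1\dots u_{n-1}(u+c_j),\qquad\infty\mapsto u_1\dots u_{n-1}.\tag{3}$$

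**3.2. Lemma (First Returns and Nested Wakes).** *Let $n\ge2$.*

*(a) If $c$ is a code and $n\nmid i$, then $\sigma^i\tau(c)\notin(s^-,s]$.*

*(b) If $r$ is an intermediate address and $s\in\mathcal W(r)$, then $\mathcal W(s)\subset\mathcal W(r)$.*

*Proof.* Call two pairs *linked* if their four points are distinct and alternate around $\overline{\mathcal S}$. If each of two linked pairs lies in a single interval $I_m$, then both lie in the same one. In that case $\sigma$ preserves the cyclic order of the four points.

(a) By condition 1 of Lemma 3.1, it suffices to show that the interval $\sigma^i(B_mJ)$ misses $(s^-,s]$ for $0<i<n$. By the same condition, this interval does not contain $s$. So if it meets $(s^-,s]$, its upper endpoint $\sigma^i(B_ms)$ lies in $(s^-,s)$.

Then $\{\sigma^i(B_ms),\sigma^is\}$ is linked with $\{s^-,s^+\}$. The pairs stay linked for $n-1-i$ steps, after which the first has become $\{ms,\infty\}$. But these two points cannot separate two infinite addresses lying in the same partition interval.

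(b) We may assume $r\ne\infty$. The orbits of $r^\pm$ avoid $\mathcal W(r)$, which contains both $r$ and $s$. By (1), their itineraries with respect to $s$ are those with respect to $r$, and hence agree.

Suppose that $s^-<r^-$. Then $\{s^-,s\}$ and $\{r^-,r^+\}$ are linked. So all four itineraries begin with $u_1\dots u_{n-1}$, and
$$\sigma^{n-1}r^+<(u+1)s^-<\sigma^{n-1}r^-.$$
The outer two addresses lie in one partition interval, which must be $I_u$. Hence $t=\sigma^nr^-$ belongs to $(s^-,s]$, and $r^-=A_0(t)$. The map $A_0$ is increasing and its iterates converge to $s^-$, so $A_0(t)<t$. Thus $\sigma^nr^-\in(r^-,s]\subset\mathcal W(r)$, which is impossible.

This proves $r^-\le s^-$, and $s^+\le r^+$ follows by symmetry. ■

## 4. Return Curves and Local Bifurcations

### Return curves

A *return curve of order $N$* for $E_\kappa$ is a curve $\psi:(-\infty,1)\to\mathbb C$ with
$$\psi(0)=\kappa,\qquad E_\kappa^N(\psi(\zeta))=\psi(\zeta-1).\tag{4}$$
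As $\zeta\nearrow1$, we have $E^N(\psi(\zeta))\to\kappa$. So Observation 2.1 assigns to $\psi$ an intermediate address of length $N$.

**4.1. Observation (Stability).** *Suppose that return curves $\psi_k$ of order $N$, for parameters $\kappa_k$, converge locally uniformly to a return curve $\psi$ for $\kappa$. Then $\psi_k$ and $\psi$ have the same address for large $k$.*

*Proof.* Choose $\zeta_0<1$ such that $|\psi(\zeta-1)-\kappa|<\varepsilon/2$ on $[\zeta_0,1]$. For large $k$, we have $|E_{\kappa_k}^N\circ\psi_k-\kappa_k|<\varepsilon$ on $[\zeta_0,1)$. So the address of $\psi_k$ is that of the point $\psi_k(\zeta_0)$. This is eventually the address of $\psi(\zeta_0)$, and hence of $\psi$. ■

Let $\kappa=\Psi_W(\ell)$ be any parameter in $W$, and let $h=p/q$ be any rational number, possibly an integer. Put $N=qn$ and $v=2\pi ip-q\ell$. Since $e^{-v}=\mu^q$, the spiral
$$\psi(\zeta)=\varphi(e^{v\zeta}),\qquad\zeta\le0,$$
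satisfies (4).

The singular values of $E^N$ in $U_1$ are the points $\varphi(\mu^j)$ with $0\le j<q$. The equation $e^{v\zeta}=\mu^j$ forces $\zeta=-j/q$ and $jh\in\mathbb Z$, hence $\zeta=0$. So the arc $\psi([-1,0))$ avoids the singular values. Its lift under $E^N$ starting at $\kappa$ extends $\psi$ to a return curve $\psi_{\kappa,h}$ in $U_1$, with
$$K(\psi_{\kappa,h}(\zeta))=e^{v\zeta}\qquad(\zeta<1).\tag{5}$$

**4.2. Lemma (Addresses of Spirals).** *For every $\kappa\in W$, the address of $\psi_{\kappa,h}$ is $\operatorname{addr}(W)$ if $h\in\mathbb Z$, and $\operatorname{addr}(W,h)$ otherwise. In particular, $\operatorname{addr}(W,p/q)$ is a well-defined intermediate address of length $qn$.*

*Proof.* For integer $h$, this is the definition of $\operatorname{addr}(W)$. In general, $\psi_{\kappa,h}$ depends continuously on $\kappa$, by continuity of $\varphi$ and of path lifting. So its address is constant on $W$, by Observation 4.1. On the internal ray at height $h$, the number $v$ is real, and (5) shows that $\psi_{\kappa,h}$ is the attracting ray through $\kappa$. ■

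### Parabolic limits

**4.3. Lemma (Convergence of Return Curves).** *Suppose that the internal ray of $W$ at height $h=p/q$, where $q\ge1$, lands at a parabolic parameter $\kappa_0$ whose immediate basins have period $N=qn$. As $\kappa\to\kappa_0$ along this ray, $\psi_{\kappa,h}$ converges locally uniformly to a return curve that depends only on $\kappa_0$.*

*Proof.* Along the ray, $v$ is positive and tends to $0$. The sector $\{0<|z|<1,\ |\arg z|<\pi/q\}$ contains none of the points $\mu^j$, $0\le j<q$. So the same lifting as before extends $\psi_{\kappa,h}$ holomorphically to the half strip
$$\{\operatorname{Re}\zeta<1,\ |\operatorname{Im}\zeta|<\pi/(qv)\},$$
preserving (4) and (5). By (5), the extension is univalent.

These half strips exhaust $H=\{\operatorname{Re}\zeta<1\}$. The values of our maps at $0$ and $-1$ converge to $\kappa_0$ and $E_{\kappa_0}^N(\kappa_0)$, which differ because $\kappa_0$ is an omitted value. By the theorems of Koebe and Hurwitz, the maps form a normal family, and every limit $\psi:H\to\mathbb C$ is univalent. It satisfies (4) for $\kappa_0$. It remains to show that there is only one such map.

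The domain $\psi(H)\ne\mathbb C$ is simply connected and forward invariant under $E_{\kappa_0}^N$. By Montel's theorem, it lies in the immediate basin $U$ that contains $\kappa_0$. Let $\Phi:U\to\mathbb C$ be the Fatou coordinate [M1, §10], normalized by
$$\Phi\circ E_{\kappa_0}^N=\Phi-1,\qquad\Phi(\kappa_0)=0.$$
It is injective on a petal that absorbs every orbit in $U$.

The function $g=\Phi\circ\psi$ satisfies $g(\zeta-1)=g(\zeta)-1$, and therefore extends to an entire function. Suppose that $g(\zeta)=g(\zeta')$. For large integers $m$, the points $\psi(\zeta-m)$ and $\psi(\zeta'-m)$ lie in the petal and have the same Fatou coordinate. So they coincide, and $\zeta=\zeta'$. Thus $g$ is injective, hence affine. It fixes $0$ and $-1$, so it is the identity.

Near $0$, the map $\psi$ is therefore the local inverse of $\Phi$ at $\kappa_0$. This determines $\psi$. ■

**4.4. Theorem (The Bifurcating Component).** *If $h=p/q\notin\mathbb Z$ and $\kappa_0=\Psi_W(2\pi ih)\in\mathbb C$, then $\operatorname{Hyp}(\operatorname{addr}(W,h))$ is the unique component of period $qn$ having $\kappa_0$ on its boundary. The set $D$ of such heights $h$ is dense in $\mathbb R$.*

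*Proof.* We begin with two standard remarks; compare [M2, §4] and [RS2, §2].

First, an attracting cycle contains a point of negative real part, and thus a point within distance $1$ of $\kappa$. So if $\kappa\to\kappa_0\in\mathbb C$ within any hyperbolic component, the attracting cycles stay bounded, and they converge to the unique nonrepelling cycle of $E_{\kappa_0}$.

Second, let $\lambda$ be a nonconstant holomorphic function with $|\lambda(\kappa_0)|=1$. In a local coordinate $w$ it has the form $\lambda(\kappa_0)+w^d$. Hence near $\kappa_0$ the set $\{|\lambda|<1\}$ consists of $d$ *sectors* with vertex $\kappa_0$. The closure of each is mapped homeomorphically onto a neighborhood of $\lambda(\kappa_0)$ in $\overline{\mathbb D}$.

Now suppose that $\kappa_0=\Psi_W(2\pi ih)\in\mathbb C$ for some real $h\notin\mathbb Z$. Let $z_0$ be a point of the nonrepelling cycle. Since $(E_{\kappa_0}^n)'(z_0)=e^{2\pi ih}\ne1$, this point continues to a locally unique fixed point $z_0(\kappa)$ of $E_\kappa^n$, of constant exact period. Along the ray it belongs to the attracting cycle. So its period is $n$, and its multiplier $\lambda(\kappa)$ is nonconstant.

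*Density.* The end of the ray lies in a sector of $\{|\lambda|<1\}$. Using the corresponding branch of $\lambda^{-1}$, we have $\Psi_W=\lambda^{-1}\circ\exp$ near $2\pi ih$, by the identity theorem. So the rays at all nearby heights also land in $\mathbb C$. A univalent map has finite angular limits almost everywhere [Po, Chapter 1]. Hence the noninteger landing heights form an open dense set, and $D$ is dense.

*The child.* Let $h=p/q$ and $N=qn$. There is only one cycle of immediate basins, so there are exactly $q$ attracting petals at $z_0$. Thus the basins have period $N$, and $z_0$ is a zero of order $q+1$ of $E_{\kappa_0}^N-\mathrm{id}$. Under perturbation it splits into $z_0(\kappa)$ and $q$ further zeros $z_1,\dots,z_q$. The symmetric expression
$$\rho(\kappa)=\frac1q\sum_{j=1}^q(E_\kappa^N)'(z_j)$$
is holomorphic near $\kappa_0$, and $\rho(\kappa_0)=1$.

For $\kappa\ne\kappa_0$ near $\kappa_0$, we have $\lambda^q\ne1$, so these $z_j$ differ from $z_0(\kappa)$. For $0<m<N$, either $E^m_{\kappa_0}(z_0)\ne z_0$ or $(E^m_{\kappa_0})'(z_0)\ne1$, so $E_\kappa^m$ fixes none of them. They therefore lie on one cycle of exact period $N$, whose multiplier is $\rho$. Parameters in $W$ have no parabolic cycle, so $\rho$ is nonconstant.

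Each sector of $\{|\rho|<1\}$ lies in a component $V$ of period $N$ with $\kappa_0\in\partial V$. By the first remark, every such component contains one of these sectors. The part of the sector on which $\rho$ is real is the end of an internal ray of $V$, of integer height, that lands at $\kappa_0$.

Apply Lemma 4.3 to this ray and to the given ray of $W$. The two families of return curves have the same limit. By Observation 4.1 and Lemma 4.2, $\operatorname{addr}(V)=\operatorname{addr}(W,h)$. This determines $V$, by Proposition 2.2. ■

## 5. The Children of a Hyperbolic Component

### Mechanical words

For real $h\ge0$, define two infinite codes $c^\pm=c^\pm(h)$ by
$$c^-_j=\lceil(j+1)h\rceil-\lceil jh\rceil,\qquad c^+_j=\lfloor(j+1)h\rfloor-\lfloor jh\rfloor\qquad(j\ge1).$$
They coincide unless $h=p/q\notin\mathbb Z$. In that case we also put $c=c(h)=c^-_1\dots c^-_{q-1}\infty$. With $k=\lfloor h\rfloor$, there is then a word $w$ of length $q-2$ such that
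$$c^-=\overline{w\,k\,(k+1)}\quad<\quad c=w\,k\,\infty\quad<\quad c^+=\overline{w\,(k+1)\,k}.\tag{6}$$

**5.1. Lemma (Order of Mechanical Words).**

*(a) If $h<h'$, then $c^+(h)<c^-(h')$. Both codes $c^\pm(h')$ converge entrywise to $c^-(h)$ as $h'\nearrow h$, and to $c^+(h)$ as $h'\searrow h$.*

*(b) Let $h=p/q\notin\mathbb Z$. Then $\sigma^jc\notin[c^-,c^+]$ for $0<j<q$. Moreover, if $d$ is one of $c^-,c,c^+$, then each integer entry of $d$ satisfies*
$$d_j-[\sigma^jd\le c]=\lfloor h\rfloor.$$

*Proof.* (a) The limits are immediate from the formulas. For the inequality, we may assume that $k\le h<h'\le k+1$ for an integer $k$. The sums of the first $l-1$ entries of the two codes are $\lfloor lh\rfloor-k$ and $\lceil lh'\rceil-k-1$. The first never exceeds the second, and it is smaller for large $l$.

(b) For $0\le i<q$, let $e(i)$ be the code whose first $l$ entries have sum $\lfloor(i+lp)/q\rfloor$ for every $l$. Put $p'=p\bmod q$. Then
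$$e(0)\le\dots\le e(q-1),\qquad\sigma e(i)=e\bigl((i+p)\bmod q\bigr),\qquad c^-=e(p'-1),\quad c^+=e(p').$$
The first entry of $e(i)$ is $k+[i+p'\ge q]$. The condition $i+p'\ge q$ means that $(i+p)\bmod q<p'$, which by (6) means that $\sigma e(i)\le c$. This proves the identity for $c^\pm$.

For $1\le j\le q-2$, put $i=(j+1)p\bmod q$, so that $i\ne0,p'$. By (6),
$$e(i-1)=\sigma^jc^-<\sigma^jc<\sigma^jc^+=e(i).$$
Hence $\sigma^jc$ lies outside $[c^-,c^+]$, on the same side of $c$ as $\sigma^jc^\pm$. Since $c_j=c_j^\pm$, both claims hold for these $j$. For $j=q-1$, they hold because $c_j=k$ and $\sigma^jc=\infty$. ■

### The addresses of the children

**5.2. Proposition (Bifurcation Formula).** *Let $h=p/q$ be positive and not an integer, and let $r=\operatorname{addr}(W,h)$. Then*
$$r=\tau(c(h)),\qquad r^-=\tau(c^-(h)),\qquad r^+=\tau(c^+(h)).$$

*Proof.* We work in the dynamical plane of $\kappa=\Psi_W(-1)$, with the arc $\alpha$ and the strips $S_m$ of Section 3.

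*The starting strip.* We claim that $E^{n-1}(a)\in S_u$. For $n\ge2$, the attracting ray on which $K\le0$ is invariant under $f$ and misses $\alpha$. By the choice of $\Psi_W$, it lands at the dynamic root $\omega$. Its image under $E^{n-1}$ therefore joins $E^{n-1}(a)$ to $E^{n-1}(\omega)\in S_u$ within one strip. For $n=1$, the map $\varphi$ is real on the real axis and $\kappa<a=-1$. So $\alpha=(-\infty,\kappa]$, and $a\in S_0=\{|\operatorname{Im}z|<\pi\}$.

*Counting crossings.* By Lemma 4.2, $r$ is the address of the curve $\beta(\xi)=\psi_{\kappa,h}(\xi/q)$, $\xi<q$. We find the strip in which $E^{i-1}\circ\beta$ ends, for $0<i<qn$. If $n\nmid i$, this curve lies in $U_{i\bmod n}$, and so in the strip of index $u_{i\bmod n}$.

Let $i=jn$ with $0<j<q$. The curve $\gamma=E^{jn-1}\circ\beta$ starts at $E^{n-1}(a)\in S_u$. By (5),
$$K(E(\gamma(\xi)))=z(\xi):=e^{\xi-j}e^{2\pi ih\xi}.$$
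For $\xi\ge j+1$, we have $|z(\xi)|\ge e$, so $E(\gamma(\xi))\notin\alpha$. For $\xi<j+1$, uniqueness of lifts under $K$ gives $E(\gamma(\xi))=\varphi(z(\xi))$.

Thus $\gamma$ changes strips exactly when the spiral $z(\xi)$ crosses the segment $[1,e)$. This happens once for each integer in $[jh,(j+1)h)$, that is, $c_j^-$ times. Every crossing is counterclockwise and so takes $\gamma$ one strip up. Hence $\gamma$ ends in $S_m$, where $m=u+c_j^-$.

*The boundary case.* These strip indices are the itinerary entries of $r$, except possibly when $\sigma^{i-1}r$ is an endpoint of a partition interval. Endpoints have length $n+1$, so this concerns only $i=(q-1)n$. There we must check that $\gamma$ has the address of the upper edge of $S_m$.

For $j=q-1$, the point $z(\xi)$ tends to $e$ through the convex set
$$Q=\{|z|<e,\ \operatorname{Im}z<0,\ |z-e|<\delta\}.$$
The set $\varphi(Q)$ adjoins the right-hand side of $\alpha$, oriented from $\kappa$ to infinity. So its lift to $S_m$, which contains the end of $\gamma$, adjoins the end of the upper edge. On this lift and this part of the edge, $E^{n+1}$ takes the values $\varphi(z/e)$, which are within $\varepsilon$ of $\kappa$ if $\delta$ is small. By Observation 2.1, $\gamma$ and the upper edge have the same address.

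By (3), $r$ and $\tau(c)$ have the same itinerary. Hence $r=\tau(c)$.

*The wake.* We apply Lemma 3.1 to $r$ and the pair $x=\tau(c^-)$, $y=\tau(c^+)$. By (6), these two addresses are fixed by $\sigma^{qn}$, and $s^-<x<r<y<s$. We must show that $\sigma^ir\notin[x,y]$ for $0<i<qn$, and that the $i$-th itinerary entries of $x,r,y$ with respect to $r$ agree wherever they are defined.

Suppose that $n\nmid i$. By Lemma 3.2(a), none of $\sigma^ix,\sigma^ir,\sigma^iy$ lies in $(s^-,s]$. In particular, $\sigma^ir\notin[x,y]$. By (1), the three itinerary entries are the same as with respect to $s$, and these agree by (3).

Suppose that $i=jn$. Then $\sigma^ir=\tau(\sigma^jc)\notin[x,y]$ by Lemma 5.1(b). For $d\in\{c^-,c,c^+\}$, the $i$-th entry of $\tau(d)$ has integer part $C+d_j$, where $C=u+1$ if $n\ge2$ and $C=0$ if $n=1$. By (1) and Lemma 5.1(b), the itinerary entry with respect to $r$ is
$$C+d_j-[\sigma^jd\le c]=C+\lfloor h\rfloor$$
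in all three cases. ■

*Example.* For $s=\frac12\infty$, we have $u=0$, and $A_k$ prepends the word $0\,(k+1)$. The child at height $\frac12$ has address $0\,1\,\frac12\infty$ and wake $(\overline{0102},\overline{0201})$.

### The bifurcation structure

**5.3. Theorem (Bifurcation Structure [RS1, Theorem 6.8]).** *Let $W=\operatorname{Hyp}(s)$ have period $n\ge2$. The map $\operatorname{addr}(W,\cdot):\mathbb Q\setminus\mathbb Z\to\mathcal S$ satisfies the following.*

*(a) It is strictly increasing on $\{h>0\}$, and also on $\{h<0\}$.*

*(b) The address $\operatorname{addr}(W,p/q)$ is intermediate, of length $qn$.*

*(c) If $\Psi_W(2\pi ih)\in\mathbb C$, this parameter belongs to $\partial\operatorname{Hyp}(\operatorname{addr}(W,h))$.*

*(d) The wake $\mathcal W(s)$ has the same closure as $\bigcup_h\mathcal W(\operatorname{addr}(W,h))$.*

*(e) $\operatorname{addr}(W,h)\to s$ as $h\to+\infty$ and as $h\to-\infty$.*

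*(f) $\operatorname{addr}(W,h)\to s^+$ as $h\nearrow0$, and $\operatorname{addr}(W,h)\to s^-$ as $h\searrow0$.*

*It is the only map with these properties. If $\Psi_W$ is replaced by any other conformal isomorphism $\Psi:\mathbb H\to W$ with $\mu\circ\Psi=\exp$, then no map has them.*

*For $n=1$, the map $\operatorname{addr}(W,\cdot)$ is the unique map that is strictly increasing on the whole of $\mathbb Q\setminus\mathbb Z$ and satisfies (b), (c) and (d).*

*Proof.* Properties (b) and (c) were proved in Lemma 4.2 and Theorem 4.4. For real $h\ge0$, put
$$J_h=[\tau(c^-(h)),\tau(c^+(h))].$$
If $h\in\mathbb Q\setminus\mathbb Z$, this is the closure of $\mathcal W(\operatorname{addr}(W,h))$, by Proposition 5.2. Otherwise it consists of one infinite address; in particular, $J_0=\{s^-\}$.

By Lemma 5.1(a), the intervals $J_h$ are disjoint and ordered by $h$. Also, $J_{h'}$ converges to the lower endpoint of $J_h$ as $h'\nearrow h$, and to the upper endpoint as $h'\searrow h$. By (2), $J_h\to s$ as $h\to+\infty$. Consequently, each $t\in[s^-,s)$ lies in $J_h$ for $h=\sup\{h':\min J_{h'}\le t\}$. That is,
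$$[s^-,s)=\bigsqcup_{h\ge0}J_h.\tag{7}$$
These facts and their symmetric counterparts for $h\le0$ give (a), (d), (e) and (f). For $n=1$, the two halves meet at $\overline0$, so the map is increasing throughout. We also see that every intermediate address in $\mathcal W(s)$, other than $s$, lies in the wake of a child.

*Uniqueness.* Let $b$ be a map satisfying (a) to (d). By (b), (c) and Theorem 4.4, it agrees with $\operatorname{addr}(W,\cdot)$ on the dense set $D$.

Given any $h\in\mathbb Q\setminus\mathbb Z$, approach it from both sides within $D$. Monotonicity and the limits above place $b(h)$ in the closure of $\mathcal W(\operatorname{addr}(W,h))$. Being intermediate, $b(h)$ lies in this wake itself. So Lemma 3.2(b) gives
$$\mathcal W(b(h))\subset\mathcal W(\operatorname{addr}(W,h))\qquad\text{for all }h.\tag{8}$$

Suppose that $b(h)\ne r:=\operatorname{addr}(W,h)$ for some $h$. By (7) and its symmetric counterpart, applied to $\operatorname{Hyp}(r)$, the address $b(h)$ lies in the wake of a child of $\operatorname{Hyp}(r)$. By Lemma 3.2(b), $\mathcal W(b(h))$ then lies entirely on one side of $r$. The part of $\mathcal W(r)$ on the other side is a nonempty open subset of $\mathcal W(s)$. By (8), it meets none of the wakes $\mathcal W(b(h'))$. This contradicts (d).

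*Other parametrizations.* Let $n\ge2$. Any other parametrization has the form $\Psi(z)=\Psi_W(z+2\pi im)$ with $m\in\mathbb Z\setminus\{0\}$. If $b$ satisfies (b) and (c) for $\Psi$, then $b(h)=\operatorname{addr}(W,h+m)$ whenever $h+m\in D$, by Theorem 4.4. Along this dense set, (f) shows that $b(h)\to s^+$ as $h\nearrow-m$ and $b(h)\to s^-$ as $h\searrow-m$. Since $s^-<s^+$ and $m\ne0$, the map $b$ violates (a). ■

## References

[BR] I. N. Baker and P. J. Rippon, *Iteration of exponential functions*, Ann. Acad. Sci. Fenn. Ser. A I Math. **9** (1984), 49–77.

[BS] S. Bullett and P. Sentenac, *Ordered orbits of the shift, square roots, and the devil's staircase*, Math. Proc. Cambridge Philos. Soc. **115** (1994), 451–481.

[D] A. Douady, *Algorithms for computing angles in the Mandelbrot set*, in: Chaotic Dynamics and Fractals, Academic Press, 1986, 155–168.

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984/85.

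[EL] A. Eremenko and M. Lyubich, *Dynamical properties of some classes of entire functions*, Ann. Inst. Fourier **42** (1992), 989–1020.

[K] T. Kawahira, *A proof of simultaneous linearization with a polylog estimate*, arXiv:math/0609165.

[M1] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[M2] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set: an expository account*, Astérisque **261** (2000), 277–333.

[MH] M. Morse and G. A. Hedlund, *Symbolic dynamics II. Sturmian trajectories*, Amer. J. Math. **62** (1940), 1–42.

[Pe] C. L. Petersen, *No elliptic limits for quadratic rational maps*, Ergodic Theory Dynam. Systems **19** (1999), 127–141.

[Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[RS1] L. Rempe and D. Schleicher, *Combinatorics of bifurcations in exponential parameter space*, arXiv:math/0408011.

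[RS2] L. Rempe and D. Schleicher, *Bifurcations in the space of exponential maps*, Invent. Math. **175** (2009), 103–135; arXiv:math/0311480.

[S] D. Schleicher, *Attracting dynamics of exponential maps*, Ann. Acad. Sci. Fenn. Math. **28** (2003), 3–34.

[SZ1] D. Schleicher and J. Zimmer, *Escaping points of exponential maps*, J. London Math. Soc. (2) **67** (2003), 380–400.

[SZ2] D. Schleicher and J. Zimmer, *Periodic points and dynamic rays of exponential maps*, Ann. Acad. Sci. Fenn. Math. **28** (2003), 327–354.

[T] W. P. Thurston, *On the geometry and dynamics of iterated rational maps*, in: Complex Dynamics: Families and Friends, A K Peters, 2009, 3–137.
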